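# Damping-independent limits on transient gravitational waves at $r$-mode frequencies from pulsar glitches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulsar glitch may set the $r$-modes of a neutron star ringing. Existing limits on the resulting strain assign an energy to the mode, and they grow with an uncertain damping time. We show that this time can be eliminated. A frictional coupling that drives the mode also damps it, and a sharp sum rule then bounds the strain by the strength of the drive alone. We first consider vortices that unpin in a region of any shape and remain free. For fiducial parameters, a large Vela glitch then has $h_{\rm rss}\le 3\times10^{-28}\,{\rm Hz}^{-1/2}$. Our limits for three pulsars are 190–690 times below those of Santiago-Prieto *et al* and hold for any damping time. If the core feels the glitch only through friction with a rigid crust, the limits are at least four orders of magnitude below theirs, whatever the glitch mechanism.

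## 1. Introduction

Pulsar glitches are abrupt increases in the spin of a neutron star (NS), usually attributed to the unpinning of superfluid vortices [1]. They may be accompanied by several kinds of gravitational wave (GW) emission [2]. One candidate is the $\ell=m=2$ $r$-mode, which radiates near $4/3$ of the spin frequency and can ring for a long time.

Santiago-Prieto *et al* [3] limited this signal by placing the energy $I\Omega\Delta\Omega$ in the mode, where $I$ is the moment of inertia, $\Omega$ the angular velocity and $\Delta\Omega$ the glitch size. They took the damping time $\tau_r$ from a viscous boundary layer model [4] and found root-sum-squared amplitudes $h_{\rm rss}\propto\tau_r^{1/2}$ of a few times $10^{-26}\,{\rm Hz}^{-1/2}$. Later limits avoid $\tau_r$ by letting the whole energy escape as GWs [5–7]. These are much weaker, and they are the benchmark for recent searches and forecasts [8, 9]. The available energy is smaller in a two-component star [5, 7, 10], but the limit still depends on how long the mode lives.

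Dynamical calculations have treated an axisymmetric spin-up [10], the burst from the moving vortices themselves [11] and Ekman flows [12]. They do not bound the $m=2$ $r$-mode excited by a glitch of general geometry.

Here we obtain such a bound from reciprocity. The general idea is that of Kirchhoff's law. It is used to calculate mirror thermal noise [13], and the energy estimate behind it is standard in control theory [14]. Passivity has also been used to bound tidal responses [15]. Our contribution is to turn this idea into a limit on glitch emission and to evaluate that limit for vortex unpinning, mutual friction and viscosity.

Section 2 derives the general bound. Section 3 applies it to two descriptions of a glitch and compares the results with earlier limits. Section 4 discusses their scope.

## 2. Gravitational wave signals from driven $r$-modes

We consider linear perturbations of a slowly rotating Newtonian star of mass $M$, radius $R$ and density $\rho(r)$. Let $\mathbf u$ be the velocity perturbation in the rotating frame, $\varpi$ the distance from the spin axis and $\mathbf k=(1,i,0)$. We define

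$$
\boldsymbol\xi=(\mathbf k\cdot\mathbf x)\,\mathbf k\times\mathbf x,\qquad
A(t)=\langle\boldsymbol\xi,\mathbf u\rangle=\int\rho\,\boldsymbol\xi^*\!\cdot\mathbf u\,d^3x .
\tag{1}
$$

The field $\boldsymbol\xi$ is the velocity pattern of the $\ell=m=2$ $r$-mode. At leading order in the rotation, $A$ is the $m=2$ component of the current quadrupole, so using it does not assume that $\mathbf u$ is a single mode. Since $|\boldsymbol\xi|^2=\varpi^2(2r^2-\varpi^2)$,

$$
\|\boldsymbol\xi\|^2=\frac{16\pi}{5}MR^4\tilde J,\qquad \tilde J=\frac{1}{MR^4}\int_0^R\rho\, r^6\,dr .
\tag{2}
$$

If the star has several components, $\mathbf u$ lists their velocities, $\boldsymbol\xi$ is the same for each, and the inner product is such that $\|\mathbf u\|^2/2$ is the kinetic energy. Entrainment drops out of (1) and (2), because $\boldsymbol\xi$ involves no relative motion.

At distance $d$ along the spin axis, which is the most favourable direction, the current quadrupole formula [16] gives a complex strain

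$$
h=\frac{4G}{3c^5d}\,\frac{d^2}{dt^2}\left(Ae^{-2i\Omega t}\right),\qquad |h|^2=h_+^2+h_\times^2 .
\tag{3}
$$

A component $A\propto e^{i\sigma t}$ therefore radiates at $\omega=2\Omega-\sigma$, and the $r$-mode has $\sigma\approx2\Omega/3$. A pure $r$-mode of rotating-frame energy $E_r=\alpha^2\Omega^2MR^2\tilde J/2$ has $|A|^2=E_r\|\boldsymbol\xi\|^2$. In that case (3) reproduces the amplitude given by Owen [17] and used in [3].

To allow for shifts in the mode frequency, we count all of this radiation in the band $|\omega|\le3\Omega/2$. With a hat denoting the Laplace transform in $\lambda=s+i\sigma$, Parseval's theorem gives

$$
h_{\rm rss}^2=\left(\frac{4G}{3c^5d}\right)^2\lim_{s\to0^+}\int_{\Omega/2}^{7\Omega/2}\omega^4\,|\hat A(s+i\sigma)|^2\,\frac{d\sigma}{2\pi}.
\tag{4}
$$

The perturbation starts from rest at $t=0$ and obeys an equation of the standard form [18],

$$
\dot{\mathbf u}+\Gamma\mathbf u+D\mathbf u+K\!\int_0^t\mathbf u\,dt'=\mathbf F(t).
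\tag{5}
$$

Here $\mathbf F$ is the forcing due to the glitch, and the three operators are independent of time:

- $\Gamma$ is antisymmetric. It contains the Coriolis force and the non-dissipative vortex forces.
- $D$ is symmetric and contains viscosity and friction. The dissipated power is $\mathcal D(\mathbf u)=\langle\mathbf u,D\mathbf u\rangle\ge0$.
- $K$ is symmetric and contains pressure, gravity, elasticity and magnetic stresses. We assume a stable equilibrium, $K\ge0$, with the centre of mass fixed.

None of them needs to be axisymmetric. As in [3], radiation reaction is neglected.

The transform of (5) is $Z\hat{\mathbf u}=\hat{\mathbf F}$, with $Z=\lambda+\Gamma+D+K/\lambda$. This operator is invertible for $s>0$, because ${\rm Re}\langle\mathbf u,Z\mathbf u\rangle\ge s\|\mathbf u\|^2$. Defining the reciprocal field $\boldsymbol\eta(\lambda)$ by $Z^\dagger\boldsymbol\eta=\boldsymbol\xi$, we have

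$$
\hat A=\langle\boldsymbol\xi,Z^{-1}\hat{\mathbf F}\rangle=\langle\boldsymbol\eta,\hat{\mathbf F}\rangle .
\tag{6}
$$

We say that a glitch has *drive power* $\mathcal P$ if, throughout the band,

$$
|\lambda\hat A|^2\le\mathcal P\,\mathcal D(\boldsymbol\eta).
\tag{7}
$$

We will verify this condition in section 3 without solving for $\boldsymbol\eta$. Our general result is that (7) implies

$$
\boxed{\;h_{\rm rss}\le\frac{6G\Omega}{c^5d}\left(\frac{8\pi}{5}MR^4\tilde J\,\mathcal P\right)^{1/2}.}
\tag{8}
$$

If $\mathcal P$ depends on frequency but $\mathcal P/\sigma^2$ decreases with $\sigma$, it is to be evaluated at $\sigma=\Omega/2$.

To prove (8), note that $Z^\dagger=\lambda^*-\Gamma+D+K/\lambda^*$. Hence $\boldsymbol\eta(\lambda)=\hat{\mathbf y}(\lambda^*)$, where $\mathbf y$ is the unforced motion

$$
\dot{\mathbf y}-\Gamma\mathbf y+D\mathbf y+K\mathbf X=0,\qquad \mathbf X=\int_0^t\mathbf y\,dt',\qquad\mathbf y(0)=\boldsymbol\xi .
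\tag{9}
$$

Taking the real part of the inner product with $\mathbf y$ gives

$$
\frac12\frac{d}{dt}\left(\|\mathbf y\|^2+\langle\mathbf X,K\mathbf X\rangle\right)=-\mathcal D(\mathbf y).
\tag{10}
$$

The bracket is non-negative and initially equals $\|\boldsymbol\xi\|^2$. Parseval's theorem therefore yields, for every $s>0$, the sum rule

$$
\int_{-\infty}^{\infty}\mathcal D\big(\boldsymbol\eta(s+i\sigma)\big)\frac{d\sigma}{2\pi}
=\int_0^\infty e^{-2st}\,\mathcal D(\mathbf y)\,dt\le\frac12\|\boldsymbol\xi\|^2 .
\tag{11}
$$

Within the band, $\omega^4/|\lambda|^2\le\omega^4/\sigma^2\le(9\Omega/2)^2$. Substituting (7) into (4), and using (11) and (2), gives (8).

The right hand side of (8) contains no damping time. A mode that is weakly coupled to the friction rings for longer, but it is excited less strongly. The proof needs no eigenfunctions, so it includes resonances between the $r$-mode and other modes.

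The constant in (8) cannot be reduced under these assumptions. Let $u_1$ and $u_2$ be coordinates along the real and imaginary parts of $\boldsymbol\xi$, which are orthogonal and have equal norms. Consider

$$
\dot u_1=\sigma_0u_2-\gamma u_1+F_0,\qquad\dot u_2=-\sigma_0u_1\qquad(t>0).
\tag{12}
$$

Then $\mathcal D(\boldsymbol\eta)=\gamma|\eta_1|^2$ and $|\lambda\hat A|=|F_0\eta_1|$, so (7) is an equality with $\mathcal P=F_0^2/\gamma$. The motion (9) loses all of its energy, so (11) becomes an equality as $s\to0$. For small $\gamma$ the spectrum is concentrated at $\sigma_0$, and (8) is approached by taking $\sigma_0$ just above $\Omega/2$.

## 3. Detectability

It remains to find $\mathcal P$. We do this first for a whole star driven by unpinning, and then for a core beneath a rigid crust.

**Vortex unpinning.** Suppose that vortices are released in a region $\mathcal U$ of arbitrary shape. Let $\rho_n$ be the superfluid density, $a=2\Omega\rho_n$, and $\mathcal R(\mathbf x)>0$ the dimensionless drag coefficient, which is constant in time [19]. Let $\mathbf w$ and $\mathbf v$ be the velocities of the superfluid and the vortices relative to the normal matter. Both are projected perpendicular to the spin axis, and $\mathsf T=\hat{\mathbf z}\times$ is the quarter turn in that plane. The Magnus force, the drag and the pinning force density $\mathbf p$ balance:

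$$
a\mathsf T(\mathbf v-\mathbf w)-a\mathcal R\mathbf v+\mathbf p=0 .
\tag{13}
$$

Eliminating $\mathbf v$ with $\mathsf T^2=-1$, the force density on the superfluid is

$$
\mathbf f=-a\mathsf T(\mathbf v-\mathbf w)=\frac{1-\mathcal R\mathsf T}{1+\mathcal R^2}\,(\mathbf p-a\mathcal R\mathbf w).
\tag{14}
$$

The normal matter receives $-\mathbf f$. Where the vortices stay pinned, $\mathbf v=0$ and $\mathbf f=a\mathsf T\mathbf w$, which belongs to $\Gamma$.

We work to first order in the lag between the components and subtract the stationary pre-glitch state. Inside $\mathcal U$, the terms of (14) containing $\mathbf w$ contribute to $\Gamma$ and $D$, and the change $\delta\mathbf p$ in the pinning force is the forcing. Write $\boldsymbol\eta_w$ for the relative velocity, perpendicular to the axis, in the field $\boldsymbol\eta$. Other sources of dissipation only add to $\mathcal D$, so

$$
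\mathcal D(\boldsymbol\eta)\ge\int_{\mathcal U}\frac{a\mathcal R}{1+\mathcal R^2}\,|\boldsymbol\eta_w|^2\,d^3x .
\tag{15}
$$

Let $V(\mathbf x)=\int|\partial_t\mathbf p|\,dt$ be the total variation of the pinning force at $\mathbf x$, including any jumps. Then $|\lambda\,\delta\hat{\mathbf p}|\le V$. The operator $1-\mathcal R\mathsf T$ is a rotation multiplied by $(1+\mathcal R^2)^{1/2}$. Equation (6) and the Cauchy–Schwarz inequality therefore give

$$
|\lambda\hat A|\le\int_{\mathcal U}\frac{|\boldsymbol\eta_w|\,V}{(1+\mathcal R^2)^{1/2}}\,d^3x
\le\mathcal D(\boldsymbol\eta)^{1/2}\left(\int_{\mathcal U}\frac{V^2}{a\mathcal R}\,d^3x\right)^{1/2}.
\tag{16}
$$

Thus (7) holds with

$$
\mathcal P_{\rm unpin}=\int_{\mathcal U}\frac{V^2}{2\Omega\rho_n\mathcal R}\,d^3x .
\tag{17}
$$

Different points may unpin at different times. The result holds whatever the elasticity, stratification and magnetic field, provided that $K\ge0$.

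In the usual model of the glitch rise [10, 19], the pinning force drops to zero and stays there. For a pre-glitch angular velocity lag $\Omega_{\rm lag}$, equation (13) then gives $V=a\varpi\Omega_{\rm lag}$. Define $I_{\mathcal U}=\int_{\mathcal U}\rho_n\varpi^2d^3x$, and let $1/\bar{\mathcal R}$ be the mean of $1/\mathcal R$ with the same weight. We obtain

$$
\mathcal P_{\rm unpin}=\frac{2\Omega I_{\mathcal U}\Omega_{\rm lag}^2}{\bar{\mathcal R}}
=\frac{2I\Omega\,\Delta\Omega\,\Omega_{\rm lag}}{\bar{\mathcal R}} .
\tag{18}
$$

The last step adopts the usual angular momentum budget, $I_{\mathcal U}\Omega_{\rm lag}=I\Delta\Omega$, in which the unpinned region gives up its excess.

**A core beneath a rigid crust.** In [3] the mode lives in a fluid core that slips against the crust. Suppose that this core, of radius $R_c$, feels the glitch only through the crust's angular velocity $\Omega+\delta\Omega(t)$. The mechanism that produces $\delta\Omega$ can be anything. We use the anelastic approximation, $\nabla\cdot(\rho\mathbf u)=0$, with $K$ representing any stable radial stratification. Restricting $\boldsymbol\xi$ to the core only lowers its norm.

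In the frame of the crust, $\mathbf F=-\delta\dot\Omega\,\mathbf e$ with $\mathbf e=\hat{\mathbf z}\times\mathbf x$. Define $\Delta\Omega_*=\int|\delta\dot\Omega|\,dt$. Equation (6) gives $|\hat A|\le\Delta\Omega_*|\langle\boldsymbol\eta,\mathbf e\rangle|$. Hence

$$
\mathcal P_{\rm core}=\Lambda\,\Delta\Omega_*^2\qquad\text{whenever}\qquad|\lambda\langle\boldsymbol\eta,\mathbf e\rangle|^2\le\Lambda\,\mathcal D(\boldsymbol\eta).
\tag{19}
$$

Three facts allow us to find $\Lambda$. First, any field $g(r)\mathbf e$ is axisymmetric, and so is orthogonal to $\boldsymbol\xi$. Second, such a field has no radial part, so $K$ annihilates it. Third, the Coriolis acceleration of $\mathbf e$ is a gradient, which is orthogonal to $\boldsymbol\eta$.

Consider first an inviscid superfluid core with mutual friction against a plasma locked to the crust [19]. Equation (14) applies with $\mathbf p=0$, and

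$$
0=\langle\boldsymbol\xi,\mathbf e\rangle=\langle\boldsymbol\eta,Z\mathbf e\rangle
=\lambda\langle\boldsymbol\eta,\mathbf e\rangle+\int\boldsymbol\eta^*\!\cdot\frac{1-\mathcal R\mathsf T}{1+\mathcal R^2}\,a\mathcal R\,\mathbf e\,d^3x .
\tag{20}
$$

Repeating (16) with $V$ replaced by $a\mathcal R\varpi$ gives

$$
\Lambda_{\rm mf}=2\Omega\int\rho_n\mathcal R\,\varpi^2\,d^3x .
\tag{21}
$$

Consider next a viscous core with a no-slip boundary. Its shear viscosity $\mu(\mathbf x)$ may vary arbitrarily with position. Let $\mu\ge\mu_->0$ everywhere, and let $\mu\le\mu_+$ and $\rho\le\rho_b$ in an outer shell of thickness $\delta$, to be chosen below. For the traceless shear tensor $\mathsf S$ of a field that vanishes on the wall, integration by parts gives

$$
\int2|\mathsf S|^2d^3x=\int\left(|\nabla\boldsymbol\eta|^2+\tfrac13|\nabla\cdot\boldsymbol\eta|^2\right)d^3x,
\qquad\text{so}\qquad
\mathcal D(\boldsymbol\eta)\ge\mu_-\!\int|\nabla\boldsymbol\eta|^2d^3x .
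\tag{22}
$$

We use a cut-off field in the manner of Hopf [20]. Let $\boldsymbol\phi=g(r)\mathbf e$, where $g$ rises linearly from 0 to 1 across the shell and vanishes below it. The field $\mathbf e-\boldsymbol\phi$ satisfies the no-slip condition, and $\langle\boldsymbol\eta,Z(\mathbf e-\boldsymbol\phi)\rangle=\langle\boldsymbol\xi,\mathbf e-\boldsymbol\phi\rangle=0$. Because $\mathbf e$ has no shear, this becomes

$$
\lambda\langle\boldsymbol\eta,\mathbf e\rangle=\langle\boldsymbol\eta,(\lambda+\Gamma)\boldsymbol\phi\rangle+\mathcal D(\boldsymbol\eta,\boldsymbol\phi),
\tag{23}
$$

where the last term is the sesquilinear form associated with $\mathcal D$. Its modulus is at most $\mathcal D(\boldsymbol\eta)^{1/2}\mathcal D(\boldsymbol\phi)^{1/2}$, with

$$
\mathcal D(\boldsymbol\phi)=\int\mu\,\varpi^2g'^2\,d^3x\le\frac{8\pi}{3}\frac{\mu_+R_c^4}{\delta}.
\tag{24}
$$

For the other term, $|\lambda\boldsymbol\phi+2\Omega\hat{\mathbf z}\times\boldsymbol\phi|=q\,g\varpi$, where $q=(|\lambda|^2+4\Omega^2)^{1/2}$. We insert $|\boldsymbol\eta(r)|\le\int_r^{R_c}|\partial_r\boldsymbol\eta|\,dr'$, exchange the radial integrals and use $\int_0^{r}g\,dr'=g^2\delta/2$. This gives

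$$
|\langle\boldsymbol\eta,(\lambda+\Gamma)\boldsymbol\phi\rangle|
\le\frac{q\rho_b\delta}{2}\int\varpi g^2|\nabla\boldsymbol\eta|\,d^3x
\le\left(\frac{8\pi}{3}\right)^{1/2}\frac{q\rho_bR_c^2\,\delta^{3/2}}{(20\mu_-)^{1/2}}\,\mathcal D(\boldsymbol\eta)^{1/2}.
\tag{25}
$$

The second step uses the Cauchy–Schwarz inequality, (22) and $\int g^4dr=\delta/5$. We now choose $\delta^2=(\mu_+\mu_-)^{1/2}/(q\rho_b)$, which makes $\delta$ tens of centimetres or less for the stars considered below. Adding the two terms of (23), and using $(1+20^{-1/2})^2<3/2$, we find that (19) holds with

$$
\Lambda_{\rm visc}=4\pi R_c^4\left(\frac{\mu_+}{\mu_-}\right)^{1/4}(\mu_+\rho_b\,q)^{1/2}.
\tag{26}
$$

No boundary layer expansion has been made. Since $q^{1/2}/\sigma^2$ decreases with $\sigma$, we set $q=\sqrt{17}\,\Omega/2$ in (8).

**Known pulsars.** We take $M=1.4\,M_\odot$, $R=10$ km, $\tilde J=1.635\times10^{-2}$ and $I=0.261MR^2$, as in [3]. Equations (8) and (18) give

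$$
h_{\rm rss}\le3.9\times10^{-29}\,{\rm Hz}^{-1/2}
\left(\frac{f_{\rm spin}}{10\,{\rm Hz}}\right)^{2}\frac{1\,{\rm kpc}}{d}
\left(\frac{\Delta\Omega/\Omega}{10^{-6}}\;\frac{\Omega_{\rm lag}}{10^{-2}\,{\rm s}^{-1}}\;\frac{10^{-3}}{\bar{\mathcal R}}\right)^{1/2}.
\tag{27}
$$

The fiducial lag is roughly what Vela accumulates between glitches. Kelvin wave drag gives $\mathcal R\sim10^{-3}$–$10^{-2}$ in the middle of the inner crust, although it may be weaker at the base [19].

For the viscous core we use $R_c=10$ km, $\rho_b=1.5\times10^{14}\,{\rm g\,cm^{-3}}$ and $\mu_-/\rho_b=1.8\times10^4\,{\rm cm^2\,s^{-1}}$, corresponding to $10^8$ K [21]. We allow $\mu_+=10\mu_-$, since an axisymmetric core gives no signal at all. Using (21) instead, with $\mathcal R=10^{-4}$ [19], changes the limits by less than 25%. A monotonic spin-up has $\Delta\Omega_*=\Delta\Omega$. As an extreme case we also take $\Delta\Omega_*=200\Delta\Omega$, for which a crust carrying 1% of $I$ receives all the angular momentum before sharing it.

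Table 1 compares these results with earlier limits. To make the comparison demanding, we include the two-component energy $E_2\approx I\Delta\Omega\,\Omega_{\rm lag}/2$ [7]. Radiating all of it gives $h_{\rm rss}=(10GE_2/c^3)^{1/2}/(\omega d)$. Placing it in the mode gives a strain through (3), with $|A|^2=E_r\|\boldsymbol\xi\|^2$. Rows 1–4 are evaluated at $\omega=4\Omega/3$, whereas rows 5–7 cover our whole band.

**Table 1.** Upper limits on $h_{\rm rss}$, in ${\rm Hz}^{-1/2}$, for representative large glitches. The damping time is $\tau_r=100\,{\rm s}\,(f_{\rm spin}/{\rm kHz})^{-1/2}$, as in [3].

| | Vela | Crab | J0537−6910 |
|---|---|---|---|
| $f_{\rm spin}$ (Hz) | 11.19 | 29.6 | 62.0 |
| $d$ (kpc) | 0.287 | 2.0 | 49.6 |
| $\Delta\Omega/\Omega$ | $3.1\times10^{-6}$ | $5.2\times10^{-7}$ | $6.8\times10^{-7}$ |
| 1. Equation (14) of [3] | $5.7\times10^{-26}$ | $4.8\times10^{-26}$ | $1.7\times10^{-26}$ |
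| 2. $E_2$ fully radiated | $5.3\times10^{-23}$ | $1.9\times10^{-24}$ | $6.1\times10^{-26}$ |
| 3. $E_2$ in the mode, undamped for one year | $1.2\times10^{-25}$ | $8.3\times10^{-26}$ | $2.4\times10^{-26}$ |
| 4. $E_2$ in the mode, damped on $\tau_r$ | $4.8\times10^{-28}$ | $2.5\times10^{-28}$ | $6.1\times10^{-29}$ |
| **5. Unpinning, any damping time** | $3.0\times10^{-28}$ | $1.2\times10^{-28}$ | $2.5\times10^{-29}$ |
| **6. Viscous core, $\Delta\Omega_*=200\Delta\Omega$** | $3.6\times10^{-30}$ | $7.7\times10^{-31}$ | $2.1\times10^{-31}$ |
| **7. Viscous core, $\Delta\Omega_*=\Delta\Omega$** | $1.8\times10^{-32}$ | $3.8\times10^{-33}$ | $1.1\times10^{-33}$ |

The unpinning limit is 190–690 times below that of [3]. It is about 400–1000 times below row 3, the best of the comparison limits that assume no damping time. Its advantage over row 4 is only a factor of about two, but row 4 requires the mode to decay within minutes and row 5 does not. The core limits are more than 100 times below even row 4, and four to seven orders of magnitude below [3].

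An interferometer with one-sided noise spectral density at least $S_n$ in the band has a signal-to-noise ratio of at most $h_{\rm rss}(2/S_n)^{1/2}$. Take $S_n^{1/2}=10^{-25}\,{\rm Hz}^{-1/2}$, which is below the Einstein Telescope design curve [22]. Every entry in rows 5–7 then has a signal-to-noise ratio below $5\times10^{-3}$, for any observation time.

## 4. Discussion

We have bounded the $m=2$ current quadrupole signal at $r$-mode frequencies without assigning the mode an energy, an eigenfunction or a lifetime. Equation (8), together with (17), (21) or (26), follows exactly from the corresponding linear model. The numerical values also depend on the parameters adopted in section 3.

The bound changes the role of damping. The limit of [3] scales as $\mu^{-1/4}$, which suggests that weakly damped stars are better targets. Our viscous limit scales as $\mu^{1/4}$ at fixed viscosity contrast, because viscosity also drives the mode. The unpinning limit does not depend on viscosity or on crust–core slippage.

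Several restrictions should be kept in mind.

- **Repinning.** Row 5 assumes that the vortices stay free while the mode rings. If they repin earlier, (17) remains valid, but $V$ includes an oscillating pinning force and is no longer fixed by the pre-glitch state. We have not established row 5 in that case. Rows 6 and 7 are unaffected.
- **Weak drag.** Slowly coupled regions can dominate $\bar{\mathcal R}$. About 7% of the 2017 Crab glitch rose over nearly two days [23]. Attributing that part to weak drag would raise the Crab entry in row 5 by a factor of about 60.
- **Other couplings.** Rows 6 and 7 omit magnetic stresses, deformation of the crust and neutron flow through its base. These effects are allowed in row 5.
- **Instabilities.** Equation (5) excludes the lag-driven instability of [24] and growth by radiation reaction. The radiation reaction time [25] exceeds 20 years for the three pulsars in table 1.

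Finally, [3] singled out millisecond pulsars as possible targets. The glitch of PSR J0613−0200 had $\Delta\Omega/\Omega=2.5\times10^{-12}$ at $f_{\rm spin}=327$ Hz [26]. For $d=1$ kpc, equation (27) gives $h_{\rm rss}\le7\times10^{-29}\,{\rm Hz}^{-1/2}$. Even a glitch of size $10^{-6}$ at 500 Hz and the same distance would reach only $10^{-25}\,{\rm Hz}^{-1/2}$. At these spins radiation reaction acts within hours, so both values apply only to a mode well inside its stable regime. Stars close to the instability threshold require a separate treatment.
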